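\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\ISC}{I_{\mathrm{SC}}}
\newcommand{\IOF}{I_{\mathrm{OFDM}}}
\newcommand{\ISL}{I_{\mathrm{SL}}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\title{On Single-Carrier and OFDM Signaling over Gaussian ISI Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document} \maketitle

\begin{abstract}
For a Gaussian intersymbol interference (ISI) channel driven by i.i.d.\ symbols, it has been an open question whether single-carrier modulation always achieves at least the information rate of OFDM with the same symbols. We prove that it does, for every channel of finite energy and every input of finite variance, and that the inequality is strict unless the channel is flat or the input is Gaussian. The proof also yields a single-letter lower bound on the information rate that contains both the OFDM rate and the Shamai-Ozarow-Wyner bound. We then settle the Shamai-Laroia conjecture for the standard constellations. Even its relaxed form, which concerns the optimal receiver, fails at low signal-to-noise ratio for BPSK, PAM and square QAM on every finite-length channel with ISI.
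\end{abstract}

\section{Introduction}

The object of this paper is the Gaussian ISI channel
\begin{equation} \label{isi}
Y_j = \sum_{k} h_{j-k} X_k + Z_j, \quad j \in \mathbb{Z}.
\end{equation}
All quantities lie in $\F$, which is either $\R$ or $\mathbb{C}$. The taps $\{h_k\}$ are square summable, and the real coordinates of the noise $\{Z_j\}$ are independent standard Gaussian variables. The symbols $\{X_k\}$ are independent copies of a zero-mean random variable $X$ of finite variance. We write
$$
S(\theta) \triangleq \Big|\sum_k h_k e^{-ik\theta}\Big|^2, \qquad I_X(s) \triangleq I(X; \sqrt{s} X + Z_0),
$$
and we let $\av{f}$ denote the average of a function $f$ over $[-\pi, \pi]$.

A single-carrier system feeds the symbols directly into (\ref{isi}). Its information rate is~\footnote{The symbols outside $\{1, \dots, n\}$ are set to zero and all outputs are observed. Lemma~\ref{circulant} shows that the limit exists.}
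\begin{equation} \label{sc}
\ISC(S) \triangleq \lim_{n \to \infty} \frac{1}{n} I(X_1, \dots, X_n; \{Y_j\}).
\end{equation}
An OFDM system places the same symbols on subcarriers, which turns (\ref{isi}) into parallel memoryless channels. With the cost of the cyclic prefix neglected, its information rate is
\begin{equation} \label{ofdm}
\IOF(S) \triangleq \av{I_X(S)}.
\end{equation}
The two rates agree for a real or circularly symmetric Gaussian input on the corresponding channel. For a finite constellation no closed form of (\ref{sc}) is known, and it is usually estimated by simulation~\cite{Arnold}. Numerical comparisons by Franceschini, Pighi, Ferrari and Raheli~\cite{FPFR} pointed to the inequality
\begin{equation} \label{question}
\ISC(S) \geq \IOF(S).
\end{equation}

The closest earlier work is that of Carmon, Shamai and Weissman~\cite{CSW}. They compared the two rates at low and high signal-to-noise ratio (SNR), and approached the remaining range through the expression
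\begin{equation} \label{sl}
\ISL(S) \triangleq I_X\big(e^{\av{\log(1+S)}}-1\big),
\end{equation}
in which $X$ has unit variance per real dimension. They showed that $\IOF \leq \ISL$ for BPSK and QPSK, and that this holds up to a small correction for other common constellations. Shamai and Laroia~\cite{SL} had conjectured that $\ISL$ bounds from below the rate of the minimum mean-square error (MMSE) decision-feedback equalizer, which would imply the relaxed conjecture
\begin{equation} \label{relaxed}
\ISC(S) \geq \ISL(S).
\end{equation}
A strengthened version of the original conjecture was refuted by Abbe and Zheng~\cite{AbbeZheng}, and the original itself by Carmon and Shamai~\cite{CarmonShamai}. The latter authors also proved (\ref{relaxed}) at sufficiently high SNR for inputs of finite entropy, and gave a counterexample to (\ref{relaxed}) with a strongly skewed input. Provable bounds that are numerically close to $\ISL$ appear in~\cite{JeongMoon}. To the best of our knowledge, both (\ref{question}) and (\ref{relaxed}) have remained undecided even for BPSK.

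Our approach comes from the study of sampling by Han and Shamai~\cite{HanShamai}. To compare a continuous-time Gaussian channel with its samples, they write both mutual informations as integrals of MMSEs over the SNR, using the I-MMSE relationship~\cite{GSV}. They then compare the integrands, using the fact that the finer observation has the smaller estimation error. This cannot work verbatim for (\ref{question}). For a finite constellation and an invertible channel matrix, both MMSE curves integrate over all SNRs to twice the input entropy, so they must cross unless they coincide. We therefore change the path of integration. Instead of scaling the spectrum, we truncate it at a level $t$ and let $t$ rise. The truncated channel is a coarser observation than the flat channel of gain $t$, and the errors of the flat channel integrate exactly to the OFDM rate.

This gives an inequality for arbitrary channel matrices (Theorem~\ref{block-theorem}), from which we obtain (\ref{question}) together with its strictness (Theorem~\ref{rate-theorem}) and a new lower bound on $\ISC$ (Corollary~\ref{new-bound}). These results require nothing of the input beyond a finite variance, and the channel may have infinite memory and spectral nulls. A second comparison of estimation errors, between a linear and a cubic estimator, shows that (\ref{relaxed}) is false for PAM and square QAM of every size (Theorem~\ref{sl-theorem}). In particular, (\ref{question}) could not have been proved by way of (\ref{relaxed}).

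\section{Notation and Preliminaries} \label{notations}

Logarithms are natural. We let $d \in \{1, 2\}$ be the real dimension of $\F$, and we identify $\F^n$ with $\R^{dn}$ when convenient. We call $X$ {\em Gaussian} if it is a possibly degenerate Gaussian vector in $\R^d$. We write $\bX = (X_1, \dots, X_n)$ and
$$
\mmse(s) \triangleq \E\big[|X - \E[X|\sqrt{s}X + Z_0]|^2\big].
$$
For Hermitian matrices, $G \preceq G'$ means that $G'-G$ is positive semidefinite, and $\|G\|_1$ is the sum of the absolute values of the eigenvalues of $G$. The matrices $G \wedge t$ and $G \vee t$ are obtained by replacing each eigenvalue $\lambda$ by $\min\{\lambda, t\}$ and $\max\{\lambda, t\}$, respectively. For a matrix or a function $G$, and $0 \leq a \leq b < \infty$, we put $G_{[a,b]} \triangleq (G \wedge b) \vee a$.

Suppose that $Y = H\bX + Z$, with $Z$ standard Gaussian noise. Then $H^* Y$ is a sufficient statistic, and its joint law with $\bX$ depends on $H$ only through $G = H^* H$. We call $Y$, or any invertible transformation of it, a {\em $G$-observation}. For $A \succeq 0$ we define
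$$
I(G) \triangleq I(\bX; Y), \qquad e_A(G) \triangleq \E\big[\|A^{1/2}(\bX - \E[\bX|Y])\|^2\big].
$$
A $G$-observation and a $G'$-observation with independent noises together form a $(G+G')$-observation. Since an additional observation cannot increase the MMSE,
\begin{equation} \label{monotone}
G \preceq G' \quad \Longrightarrow \quad e_A(G) \geq e_A(G').
\end{equation}
For the flat channel $G = t\,\Id$, the errors in the $n$ symbols are independent and have mean zero. Hence
\begin{equation} \label{flat}
e_A(t\,\Id) = \mmse(t) \tr A.
\end{equation}

The I-MMSE relationship~\cite{GSV} states that, for any random vector $U$ with $\E[\|U\|^2] < \infty$,
$$
I(U; \sqrt{u}\,U + Z) = \frac{1}{2} \int_0^u \E\big[\|U - \E[U|\sqrt{v}\,U+Z]\|^2\big] dv.
$$
In particular $I_X' = \mmse/2$. Applying the relationship to the conditional law of $A^{1/2}\bX$ given a $G$-observation, and using the chain rule, we get
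\begin{equation} \label{immse}
I(G + uA) - I(G) = \frac{1}{2} \int_0^u e_A(G + vA)\, dv,
\end{equation}
which is a form of the gradient formula in~\cite{PalomarVerdu}. Now $0 \leq e_A \leq \E[|X|^2] \tr A$, and $G \preceq G' + (G-G') \vee 0$. So (\ref{immse}) implies
\begin{equation} \label{lipschitz}
|I(G) - I(G')| \leq \tfrac{1}{2} \E[|X|^2] \, \|G - G'\|_1.
\end{equation}
If $G \succeq 0$ has eigenvalues $\lambda_1, \dots, \lambda_n$, we define
$$
D(G) \triangleq I(G) - \sum_{i=1}^n I_X(\lambda_i).
$$
This is the information gained by sending the symbols as they are, rather than along the eigenvectors of $G$.

By a {\em spectrum} we mean a nonnegative integrable $2\pi$-periodic function, required to be even if $\F = \R$. For an integrable $f$, let $T_n(f)$ be the Toeplitz matrix with entries $\av{f(\theta) e^{i(j-k)\theta}}$, $1 \leq j, k \leq n$. The output in (\ref{sc}) is a $T_n(S)$-observation, so $\ISC(S) = \lim_n I(T_n(S))/n$, and we use this formula for every spectrum. Divide the circle into $n$ equal {\em cells} centered at the points $\theta_l = 2\pi l/n$. Let $C_n(f)$ be the circulant matrix whose eigenvalue at the eigenvector $(e^{ij\theta_l})_j$ is the average of $f$ over the $l$-th cell.

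The following lemma is a routine instance of the equivalence of Toeplitz and circulant matrices~\cite{Gray}. Its proof is in Appendix~\ref{proof-circulant}.
\begin{lem} \label{circulant}
For every spectrum $S$, the limit defining $\ISC(S)$ exists. If $f_n$ is a spectrum that is constant on each of the $n$ cells, and $\av{|f_n - S|} \to 0$, then
$$
\lim_{n \to \infty} \frac{1}{n} D(C_n(f_n)) = \ISC(S) - \IOF(S).
$$
\end{lem}

\section{The Finite-Block Case}

We first treat one use of an arbitrary matrix channel. To obtain strict inequalities we need a quantitative form of (\ref{monotone}), which is proved in Appendix~\ref{proof-strict}. It is important that its constant does not depend on $n$.
\begin{lem} \label{strict}
Suppose that $X$ is not Gaussian, and let $0 < s < t$. There is a constant $c(s,t) > 0$, depending only on $s$, $t$ and the law of $X$, with the following property. For every $n$ and all orthogonal projections $P, Q$ on $\F^n$ with $PQ = 0$,
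$$
e_P\big(t\,\Id - (t-s) Q\big) - e_P(t\,\Id) \geq c(s,t) \sum_{i=1}^n P_{ii}^2 Q_{ii}.
$$
\end{lem}

\begin{thm} \label{block-theorem}
Let $G$ be a positive semidefinite $n \times n$ matrix over $\F$ with eigenvalues $\lambda_1, \dots, \lambda_n$.
\begin{enumerate}
\item[(a)] We have
\begin{equation} \label{block-inequality}
I(G) \geq \sum_{i=1}^n I_X(\lambda_i).
\end{equation}
Moreover, $D(G) \geq D(G_{[a,b]})$ whenever $0 \leq a \leq b < \infty$.
\item[(b)] If $X$ is not Gaussian, then equality holds in (\ref{block-inequality}) if and only if $G$ is diagonal.
\end{enumerate}
\end{thm}

\begin{proof}
Let $P_t$ be the orthogonal projection onto the span of the eigenvectors of $G$ with eigenvalue greater than $t$, and let $Q_t = \Id - P_t$. If the interval $(t, t+u)$ contains no eigenvalue, then
$$
G \wedge (t+u) = G \wedge t + u P_t, \qquad G \vee (t+u) = G \vee t + u Q_t.
$$
We apply (\ref{immse}) between consecutive eigenvalues and add the results. For any $b \geq 0$, this gives
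$$
I(G) - I(G \wedge b) = \frac{1}{2} \int_b^\infty e_{P_t}(G \wedge t)\, dt.
$$
The number of eigenvalues greater than $t$ is $\tr P_t$. So, by $I_X' = \mmse/2$ and (\ref{flat}),
$$
\sum_{i=1}^n \big(I_X(\lambda_i) - I_X(\lambda_i \wedge b)\big) = \frac{1}{2} \int_b^\infty \mmse(t) \tr P_t \, dt = \frac{1}{2} \int_b^\infty e_{P_t}(t\,\Id)\, dt.
$$
Subtracting, we arrive at
\begin{equation} \label{top}
D(G) - D(G \wedge b) = \frac{1}{2} \int_b^\infty \big(e_{P_t}(G \wedge t) - e_{P_t}(t\,\Id)\big) dt.
\end{equation}
Since $G \wedge t \preceq t\,\Id$, the integrand is nonnegative by (\ref{monotone}). The choice $b = 0$ gives (\ref{block-inequality}), because $D(0) = 0$.

The same computation along the path $G \vee t$ gives
\begin{equation} \label{bottom}
D(G) - D(G \vee a) = \frac{1}{2} \int_0^a \big(e_{Q_t}(t\,\Id) - e_{Q_t}(G \vee t)\big) dt.
\end{equation}
This integrand is also nonnegative, since $G \vee t \succeq t\,\Id$. Applying (\ref{top}) to $G$ and then (\ref{bottom}) to $G \wedge b$, we obtain $D(G) \geq D(G \wedge b) \geq D(G_{[a,b]})$. This proves ($a$).

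If $G$ is diagonal, the channel splits into independent scalar channels, and $D(G) = 0$. For the converse, let $X$ be non-Gaussian and $0 < s < t$. We have $P_t Q_s = 0$ and $G \wedge t \preceq t\,\Id - (t-s) Q_s$. Hence (\ref{monotone}) and Lemma~\ref{strict} yield
\begin{equation} \label{integrand}
e_{P_t}(G \wedge t) - e_{P_t}(t\,\Id) \geq c(s,t) \sum_{i=1}^n (P_t)_{ii}^2 (Q_s)_{ii}.
\end{equation}
If $G$ is not diagonal, then some standard basis vector, say the $i$-th, is not an eigenvector. It therefore has nonzero components in the eigenspaces of two eigenvalues $\lambda < \lambda'$. Fix $s \in (\lambda, \lambda')$. For every $t \in (s, \lambda')$, both $(P_t)_{ii}$ and $(Q_s)_{ii}$ are positive. Then (\ref{integrand}) and (\ref{top}) with $b = 0$ show that $D(G) > 0$, which proves ($b$).
\end{proof}

\begin{rem}
With a cyclic prefix, a finite-length channel becomes circulant, and the two sides of (\ref{block-inequality}) are the single-carrier and OFDM mutual informations of one block. More generally, a unitary precoder $U$ replaces $G$ by $U^* G U$ and leaves the eigenvalues unchanged. So a diagonalizing precoder is a worst unitary precoder, for every channel matrix and every i.i.d.\ input. That non-diagonalizing precoders can be better for discrete inputs was observed in~\cite{PRV}.
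\end{rem}

\begin{rem}
When $G$ is a multiple of a real projection, (\ref{block-inequality}) follows from the generalized entropy power inequality of Zamir and Feder~\cite{ZamirFeder}, applied to the noisy symbols. An MMSE proof of that inequality is given in~\cite{GSV2}. Integration of the MMSE along a chosen path of matrices has also been used before, for instance in~\cite{BPPS}. What the path $G \wedge t$ adds is that unequal eigenvalues can be handled with no loss.
\end{rem}

\section{The Stationary Case}

We now return to the channel (\ref{isi}) and prove (\ref{question}).

\begin{thm} \label{rate-theorem}
Let $S$ be any spectrum and let $X$ be any zero-mean input of finite variance.
\begin{enumerate}
\item[(a)] Whenever $0 \leq a \leq b < \infty$,
$$
\ISC(S) - \IOF(S) \geq \ISC(S_{[a,b]}) - \IOF(S_{[a,b]}) \geq 0.
$$
\item[(b)] If $X$ is not Gaussian and $S$ is not almost everywhere constant, then $\ISC(S) > \IOF(S)$.
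\end{enumerate}
\end{thm}

\begin{proof}
Let $f_n$ be the function that equals, on each of the $n$ cells, the average of $S$ over that cell. Then $\av{|f_n - S|} \to 0$. Truncation is $1$-Lipschitz, so $(f_n)_{[a,b]}$ converges to $S_{[a,b]}$ in the same sense. Put $G_n = C_n(f_n)$, and note that $(G_n)_{[a,b]} = C_n((f_n)_{[a,b]})$. By Theorem~\ref{block-theorem}($a$),
$$
D(G_n) \geq D\big(C_n((f_n)_{[a,b]})\big) \geq 0.
$$
Dividing by $n$ and applying Lemma~\ref{circulant}, we obtain ($a$).

For ($b$), let $\mu$ denote the uniform probability measure on the circle. Choose $s$ and $s'$ with $\operatorname{ess\,inf} S < s < s' < \operatorname{ess\,sup} S$. The spectral projections of $G_n$ are circulant, so they have constant diagonals:
$$
(P_t)_{ii} = \mu\{f_n > t\}, \qquad (Q_s)_{ii} = \mu\{f_n \leq s\}.
$$
Let $\gamma_n(t) \geq 0$ be the integrand in (\ref{top}) for $G = G_n$, divided by $n$. Since $f_n \to S$ in measure, (\ref{integrand}) shows that, for every $t \in (s, s')$,
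$$
\liminf_{n \to \infty} \gamma_n(t) \geq c(s,t)\, \big(\mu\{S > t\}\big)^2 \, \mu\{S < s\} > 0.
$$
By Lemma~\ref{circulant}, (\ref{top}) with $b = 0$, and Fatou's lemma,
$$
\ISC(S) - \IOF(S) \geq \frac{1}{2} \int_s^{s'} \liminf_{n \to \infty} \gamma_n(t)\, dt > 0. \qedhere
$$
\end{proof}

Shamai, Ozarow and Wyner~\cite{SOW} proved that~\footnote{We use this only for $S$ bounded away from $0$ and $\infty$, where the proof is short. Write $T_n(S) = L^* L$ with $L$ lower triangular, and let $Y = L\bX + Z$. Then $I(T_n(S)) \geq \sum_i I(X_i; Y_i|X_1, \dots, X_{i-1}) = \sum_i I_X(|L_{ii}|^2)$. Each $|L_{ii}|^2$ is a finite-order prediction error for the spectrum $S$, and so is at least $e^{\av{\log S}}$ by the Szeg\H{o}-Kolmogorov formula.}
\begin{equation} \label{sow}
\ISC(S) \geq I_X\big(e^{\av{\log S}}\big).
\end{equation}
Applying (\ref{sow}) to $S_{[a,b]}$ in Theorem~\ref{rate-theorem}($a$) gives the following bound.
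\begin{co} \label{new-bound}
For every spectrum $S$,
$$
\ISC(S) \geq \av{I_X(S)} + \sup_{0 < a \leq b < \infty} \Big\{ I_X\big(e^{\av{\log S_{[a,b]}}}\big) - \av{I_X(S_{[a,b]})} \Big\}.
$$
\end{co}

The choice $a = b$ gives (\ref{question}), and the limit $a \to 0$, $b \to \infty$ gives (\ref{sow}). Intermediate choices can be much better than both. For example, let $X$ be BPSK, and let $S$ equal $b$ on half of the circle and $0$ on the other half. Then (\ref{sow}) gives zero and $\IOF \leq \frac{1}{2} \log 2$. The corollary gives $I_X(\sqrt{ab}) - \frac{1}{2} I_X(a)$, which tends to $\log 2$ if $a = b^{-1/2}$ and $b \to \infty$.

\begin{rem}
Power allocation does not change the comparison. An allocation $w(\theta)$ across the subcarriers, such as mercury/waterfilling~\cite{LTV}, replaces $S$ by $wS$. A single-carrier transmitter with a filter of squared gain $w$ uses the same average power and also sees $wS$. So Theorem~\ref{rate-theorem} applies whenever $wS$ is integrable.
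\end{rem}

\begin{rem}
The theorem covers the continuous-time channel $dY(t) = \sum_k X_k\, p(t - k\tau)\, dt + dB(t)$, where $B$ is a Brownian motion, $p$ is any pulse of finite energy and $\tau > 0$ is any symbol period. The matched-filter outputs form a $T_n(S)$-observation, with $S$ the folded spectrum of $p$. If $Y$ is sampled an integer number of times per symbol, as in the sampling model of~\cite{HanShamai}, the same holds with $p$ replaced by its averages over the sampling intervals.
\end{rem}

\section{The Low-SNR Case}

In this section we disprove (\ref{relaxed}) under the following conditions:
\begin{itemize}
\item[(i)] Only finitely many taps $h_k$ are nonzero, and at least two are.
\item[(ii)] The $d$ real coordinates of $X$ are independent copies of a bounded symmetric random variable $\xi$ with $\E[\xi^2] = 1$ and $\kappa \triangleq \E[\xi^4] - 3 \neq 0$.
\end{itemize}
Uniform $M$-ary PAM has $\kappa = -\frac{6}{5}(M^2+1)/(M^2-1)$. So Condition (ii) holds for BPSK and PAM when $\F = \R$, and for QPSK and square QAM when $\F = \mathbb{C}$. Let $r_k \triangleq \sum_l \bar{h}_l h_{l+k}$, so that $T_n(S)$ has entries $r_{j-k}$. By Condition (i), $r_k \neq 0$ when $k$ is the distance between the first and last nonzero taps. Therefore
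$$
\Gamma \triangleq \sum_{k \neq 0} \big((\operatorname{Re} r_k)^4 + (\operatorname{Im} r_k)^4\big) > 0.
$$

We will use the known fourth-order expansion of the scalar mutual information~\cite{GWSV}, which for symmetric inputs takes the following form.
\begin{lem} \label{scalar}
Under Condition (ii), as $s \to 0$,
$$
I_X(s) = d \left( \frac{1}{2} \log(1+s) - \frac{\kappa^2}{48} s^4 \right) + O(s^5).
$$
\end{lem}

\begin{thm} \label{sl-theorem}
Assume Conditions (i) and (ii). There is a constant $C$, depending only on the taps and the law of $X$, such that for $0 < \snr \leq 1$,
$$
\ISL(\snr \cdot S) - \ISC(\snr \cdot S) \geq \frac{d \kappa^2 \Gamma}{48}\, \snr^4 - C\, \snr^5.
$$
In particular, (\ref{relaxed}) fails at every sufficiently small SNR.
\end{thm}

\begin{proof}
We work in real coordinates. Thus $\bX$ consists of $dn$ independent copies of $\xi$, and $R$ denotes the real symmetric $dn \times dn$ matrix that represents $T_n(S)$. The operator norm of $R$ and the number of nonzero entries in each row are bounded independently of $n$. All constants in $O(\cdot)$ depend only on the taps and the law of $X$.

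{\bf Step 1.} We show that, for $0 < t \leq 1$ and $K \triangleq (\Id + tR)^{-1}$,
\begin{equation} \label{cubic}
e_R(tR) \leq \tr(RK) - \frac{\kappa^2 t^3}{6} \sum_{i,j} R_{ij}^4 + O(n t^4).
\end{equation}
A sufficient statistic for a $tR$-observation is $V = \sqrt{t} R \bX + W$, where $W$ is centered Gaussian with covariance $R$ and is independent of $\bX$. The error of the linear estimator $\sqrt{t} K V$ is
$$
\varepsilon \triangleq \bX - \sqrt{t} K V = K(\bX - \sqrt{t}\, W).
$$
Direct computation gives $\E[\varepsilon \varepsilon^T] = K$ and $\E[\varepsilon V^T] = 0$. We correct this estimator by the vector $\beta g$, where
$$
g_j \triangleq V_j^3 - 3 R_{jj} V_j, \qquad \beta \triangleq \kappa t^{3/2}/6.
$$
The conditional mean does at least as well as the corrected estimator, so
\begin{equation} \label{expand}
e_R(tR) \leq \tr(RK) - 2\beta \sum_{i,j} R_{ij} \E[\varepsilon_i g_j] + \beta^2 \sum_{i,j} R_{ij} \E[g_i g_j].
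\end{equation}

The variables $\varepsilon_i$ and $V_j$ are centered and uncorrelated. Hence $\E[\varepsilon_i g_j] = \E[\varepsilon_i V_j^3]$, and this equals the joint cumulant of $(\varepsilon_i, V_j, V_j, V_j)$. Cumulants are multilinear and add over independent summands, and $W$ contributes nothing at fourth order. Therefore
$$
\E[\varepsilon_i g_j] = \kappa t^{3/2} \sum_l K_{il} R_{jl}^3.
$$
The entries of $RK - R = -t R^2 K$ are $O(t)$, and $R$ has $O(n)$ nonzero entries. It follows that
\begin{equation} \label{cross}
\sum_{i,j} R_{ij} \E[\varepsilon_i g_j] = \kappa t^{3/2} \sum_{j,l} (RK)_{jl} R_{jl}^3 = \kappa t^{3/2} \Big( \sum_{j,l} R_{jl}^4 + O(nt) \Big).
\end{equation}

Next, $\E[g_i g_j]$ is a polynomial in $\sqrt{t}$ of degree at most six. Its coefficients are $O(1)$, because the coordinates of $R\bX$ and the variances of the $W_j$ are uniformly bounded. It is even in $\sqrt{t}$, because $\bX$ and $-\bX$ have the same law. At $t = 0$ it equals $6 R_{ij}^3$, by the Gaussian moment formula. Hence
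\begin{equation} \label{square}
\sum_{i,j} R_{ij} \E[g_i g_j] = 6 \sum_{i,j} R_{ij}^4 + O(nt).
\end{equation}
Substituting (\ref{cross}) and (\ref{square}) into (\ref{expand}) gives (\ref{cubic}), since $-2\beta\kappa t^{3/2} + 6\beta^2 = -\kappa^2 t^3/6$.

{\bf Step 2.} Integrating (\ref{cubic}) by means of (\ref{immse}), we find
$$
I(\snr \cdot R) \leq \frac{1}{2} \log \det(\Id + \snr \cdot R) - \frac{\kappa^2 \snr^4}{48} \sum_{i,j} R_{ij}^4 + O(n\, \snr^5).
$$
Let $s = e^{\av{\log(1 + \snr \cdot S)}} - 1$. By Szeg\H{o}'s limit theorem~\cite{Gray}, $n^{-1} \log \det(\Id + \snr \cdot R)$ tends to $d \log(1+s)$. Also, $n^{-1} \sum_{i,j} R_{ij}^4$ tends to $d(r_0^4 + \Gamma)$. Thus
$$
\ISC(\snr \cdot S) \leq \frac{d}{2} \log(1+s) - \frac{d \kappa^2}{48} (r_0^4 + \Gamma)\, \snr^4 + O(\snr^5).
$$
On the other hand, $s = r_0\, \snr + O(\snr^2)$, so Lemma~\ref{scalar} gives
$$
\ISL(\snr \cdot S) = I_X(s) = \frac{d}{2} \log(1+s) - \frac{d \kappa^2}{48} r_0^4\, \snr^4 + O(\snr^5).
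$$
The theorem follows by subtraction.
\end{proof}

\begin{rem}
For BPSK on the dicode channel $(h_0, h_1) = (1, -1)/\sqrt{2}$, the leading term in the theorem is $\snr^4/96$. A violation of this order is hard to detect by simulation. A related fourth-order expansion was carried out in~\cite{CarmonShamai} for the rate of the decision-feedback equalizer. That rate is only a lower bound on $\ISC$, so it cannot decide (\ref{relaxed}). Step 1 provides the upper bound that is needed, uniformly in the block length.
\end{rem}

\section{Concluding Remarks}

Of the two single-letter expressions (\ref{ofdm}) and (\ref{sl}), the first is always a lower bound on the single-carrier rate, while the second fails to be one already for BPSK. By Theorem~\ref{block-theorem}, the first is also the best lower bound that holds for all channel matrices and depends only on their eigenvalues. Corollary~\ref{new-bound} improves on it by using the Toeplitz structure.

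Three matters are outside the scope of these results. First, the comparison uses one input law throughout and an optimal single-carrier receiver. It says nothing about OFDM with different constellations on different subcarriers, or about receiver complexity. Second, the violation in Theorem~\ref{sl-theorem} is established only at low SNR, where it is small. We have not determined the largest value of $\ISL - \ISC$ over all channels, and $\ISL$ may well remain an excellent approximation. Third, Theorem~\ref{block-theorem} identifies the worst unitary precoder but not the best one, for which the identity (\ref{top}) may be a useful starting point.

\section*{Appendices} \appendix

\section{Proof of Lemma~\ref{circulant}} \label{proof-circulant}

Split $n+m$ symbols into a block $\bX'$ of length $n$ and a block $\bX''$ of length $m$. The blocks are independent, so
$$
I(\bX', \bX''; Y) \leq I(\bX'; Y|\bX'') + I(\bX''; Y|\bX').
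$$
This says that $I(T_{n+m}(S)) \leq I(T_n(S)) + I(T_m(S))$. By Fekete's lemma, $I(T_n(S))/n$ converges.

With $u_\theta = (e^{ij\theta})_{j=1}^n$ we have $T_n(f) = \av{f(\theta)\, u_\theta u_\theta^*}$ and $\|u_\theta\|^2 = n$. From this and the definition of $C_n$, every real integrable $f$ satisfies
\begin{equation} \label{trace-norm}
\|T_n(f)\|_1 \leq n \av{|f|}, \qquad \|C_n(f)\|_1 \leq n \av{|f|}.
\end{equation}
Let $f$ be a real trigonometric polynomial of degree $m < n/2$. The circulant matrix with eigenvalues $f(\theta_l)$ differs from $T_n(f)$ in at most $m(m+1)$ entries, which are bounded independently of $n$. Its eigenvalues differ from those of $C_n(f)$ by $O(1/n)$ each. Hence $\|T_n(f) - C_n(f)\|_1 = O(1)$. Such polynomials are dense in $L^1$, so (\ref{trace-norm}) gives $\|T_n(S) - C_n(S)\|_1 = o(n)$. A further use of (\ref{trace-norm}) gives $\|T_n(S) - C_n(f_n)\|_1 = o(n)$.

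By (\ref{lipschitz}), $I(C_n(f_n))/n \to \ISC(S)$. The eigenvalues of $C_n(f_n)$ are the values of $f_n$, so the average of $I_X$ over them is $\av{I_X(f_n)}$. This tends to $\av{I_X(S)}$ because $I_X$ is Lipschitz.

\section{Proof of Lemma~\ref{strict}} \label{proof-strict}

The argument is a Bayesian Cram\'{e}r-Rao bound in the manner of~\cite{VanTrees}, with a test function chosen to detect the nonlinearity of the conditional mean. We work in $\R^{dn} = (\R^d)^n$. The matrices $P$ and $Q$ are then real symmetric, and their $i$-th diagonal blocks are $P_{ii}$ and $Q_{ii}$ times the $d \times d$ identity.

Let $Z, Z'$ be standard Gaussian vectors, independent of each other and of $\bX$. Define $\nu > 0$ by $1/\nu = 1/s - 1/t$, and put
$$
U = \bX + t^{-1/2} Z, \qquad V = U + \nu^{-1/2} Q Z'.
$$
Then $U$ is a $t\,\Id$-observation and $V$ is a $(t\,\Id - (t-s)Q)$-observation. Moreover, $\bX \to U \to V$ is a Markov chain, and $PU = PV$.

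The blocks $U_i \in \R^d$ are i.i.d.\ with a smooth positive density $f$. Let $\rho = \nabla \log f$. Differentiating under the integral sign gives the standard identities
$$
\rho(U_i) = t\big(\E[X_i|U_i] - U_i\big) = -\sqrt{t}\, \E[Z_i|U_i], \qquad \nabla \rho(U_i) = t^2 \operatorname{Cov}(X_i|U_i) - t\,\Id.
$$
So $\rho(U_i)$ has mean zero and covariance at most $t\,\Id$, and $\nabla \rho(U_i)$ is integrable. Write $\boldsymbol{\rho} = (\rho(U_1), \dots, \rho(U_n))$. By the orthogonality principle and $PU = PV$,
\begin{align}
e_P\big(t\,\Id - (t-s)Q\big) - e_P(t\,\Id) &= \E\big[\|P(\E[\bX|U] - \E[\bX|V])\|^2\big] \nonumber \\
&= t^{-2}\, \E\big[\|P\boldsymbol{\rho} - \E[P\boldsymbol{\rho}|V]\|^2\big]. \label{gap}
\end{align}

If $\nabla \rho$ were constant, then $U_1$ would be Gaussian, and dividing characteristic functions would show that $X$ is Gaussian. Hence there is a unit vector $w \in \R^d$ for which the continuous function $w^T \nabla \rho(u) w$ is not constant. Since $f > 0$, some smooth compactly supported function of $U_1$ has nonzero covariance with $w^T \nabla \rho(U_1) w$. Subtracting its mean, we obtain a smooth $\psi$ such that $\psi$ and $\nabla \psi$ are bounded and
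$$
\E[\psi(U_1)] = 0, \qquad \alpha \triangleq \E\big[\psi(U_1)\, w^T \nabla \rho(U_1) w\big] \neq 0.
$$
The choice of $w$ and $\psi$ depends only on $t$ and the law of $X$.

Fix $i$ with $Q_{ii} > 0$. Let $w_i \in \R^{dn}$ have $i$-th block $w$ and all other blocks zero, and let $v = Q w_i$. Then $\|v\|^2 = Q_{ii}$, and the $i$-th block of $v$ is $Q_{ii} w$. Let $\partial$ denote the derivative, with respect to $(U, Z')$, in the direction $(v, -\sqrt{\nu}\, v)$. Since $Qv = v$, we have $\partial V = 0$. The logarithm of the joint density of $(U, Z')$ has derivative $v^T(\boldsymbol{\rho} + \sqrt{\nu} Z')$ in this direction. Define
$$
\eta \triangleq \psi(U_i)\, v^T(\boldsymbol{\rho} + \sqrt{\nu} Z') + Q_{ii}\, w^T \nabla \psi(U_i).
$$
The vector $\boldsymbol{\rho} + \sqrt{\nu} Z'$ is centered with covariance at most $(t+\nu)\Id$, and $Q_{ii} \leq 1$. Therefore
\begin{equation} \label{eta}
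\E[\eta^2] \leq c_0\, Q_{ii}, \qquad c_0 \triangleq 2(t+\nu) \sup |\psi|^2 + 2 \sup \|\nabla \psi\|^2.
\end{equation}

Let $\Phi$ be a smooth function of $(U, Z')$ such that $\Phi$ is square integrable and $\partial \Phi$ is integrable. The product of $\Phi\, \psi(U_i)$ and the joint density is Lebesgue integrable, and so is its derivative under $\partial$. That derivative therefore integrates to zero, which reads
\begin{equation} \label{parts}
\E[\Phi\, \eta] = -\E[\psi(U_i)\, \partial \Phi].
\end{equation}
Taking for $\Phi$ an arbitrary bounded smooth function of $V$ shows that $\E[\eta|V] = 0$. Now take $\Phi = \Phi_i \triangleq w_i^T P \boldsymbol{\rho}$. In terms of blocks,
$$
\partial \Phi_i = \sum_{j=1}^n (P w_i)_j^T\, \nabla \rho(U_j)\, v_j.
$$
The terms with $j \neq i$ contribute nothing to (\ref{parts}), because $\psi(U_i)$ is centered and independent of $U_j$. The term $j = i$ gives $\E[\Phi_i \eta] = -\alpha P_{ii} Q_{ii}$. Consequently,
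$$
\E\big[(\Phi_i - \E[\Phi_i|V])\, \eta\big] = -\alpha P_{ii} Q_{ii}.
$$
By the Cauchy-Schwarz inequality and (\ref{eta}),
$$
\E\big[(\Phi_i - \E[\Phi_i|V])^2\big] \geq \frac{\alpha^2}{c_0} P_{ii}^2 Q_{ii},
$$
and this bound is trivial when $Q_{ii} = 0$. The vectors $w_1, \dots, w_n$ are orthonormal, so the sum of the left-hand sides over $i$ is at most $\E[\|P\boldsymbol{\rho} - \E[P\boldsymbol{\rho}|V]\|^2]$. In view of (\ref{gap}), the lemma holds with $c(s,t) = \alpha^2/(c_0 t^2)$.

\end{document}
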